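\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\X}{\mathcal X}
\newcommand{\U}{\mathcal U}
\newcommand{\map}{\mathcal S}
\newcommand{\PP}{\mathsf P}
\newcommand{\QQ}{\mathsf Q}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\TV}{d_{\mathrm{TV}}}
\DeclareMathOperator{\E}{\mathsf E}
\DeclareMathOperator{\var}{\mathsf{Var}}

\title{A Short Proof of Wasserstein Sensitivity for Uncertainty Propagation}
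\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The law of the solution of a differential equation with random data depends on an input law which is seldom known exactly.
Ernst, Pichler and Sprungk showed that this dependence is H\"older continuous in Wasserstein distance if the solution map is locally H\"older and its local constant satisfies a moment condition.
They also verified this condition uniformly over families of lognormal Mat\'ern coefficients.
We give short, self-contained proofs of both results, each based on bounding a maximum by a sum.
The global and local H\"older estimates become one chain of three inequalities, which yields the optimal constant.
The uniform moment bound, originally deduced from the Borell--TIS inequality and Dudley's entropy bound, follows by taking the expectation of a single explicit series.
\end{abstract}

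\section{Introduction}

In forward uncertainty quantification one chooses a probability law for the data of a differential equation and studies its image under the solution map.
The input law is usually estimated or postulated, so one needs to know how far the output law can move when the input law is changed.

The main result of Ernst, Pichler and Sprungk \cite{EPS} answers this question for maps between metric spaces.
Measurable maps do not increase total variation distance \cite[Proposition~3.1]{EPS}.
H\"older maps act H\"older continuously in Wasserstein distance \cite[Theorem~3.2]{EPS}, and so do locally H\"older maps under a moment condition on the inputs \cite[Theorem~3.5]{EPS}.
For lognormal diffusion, the moment condition calls for an exponential moment bound which is uniform over a family of Gaussian fields \cite[Theorem~3.9]{EPS}.
This last theorem has by far the longest proof in \cite{EPS}.

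We prove all four statements at full strength, with the following simplifications.
\begin{enumerate}
\item
In total variation distance (Proposition~\ref{prop:TV}), a standard use of Fubini's theorem replaces the characterization of this distance by couplings.
\item
The global and local Wasserstein estimates have one common proof (Theorem~\ref{thm:main}).
The convexity estimate used in \cite{EPS} is not needed, and omitting it lowers the constant from $2C^{1/(2p)}$ to the optimal $(2C)^{1/(2p)}$.
\item
The uniform moment bound (Theorem~\ref{thm:moment}) uses only one fact about Gaussian laws, the moment generating function of a scalar normal variable.
Gaussian concentration, Dudley's bound, the evaluation of an entropy integral and the summation of tail probabilities all drop out.
The constant is explicit, and the restriction to finitely many half-integer smoothness parameters can be removed (Remark~\ref{rem:nu}).
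\end{enumerate}
The gain in (i) and (ii) is modest.
The original arguments were already short, and in (ii) we keep their two ideas, which are to push a coupling forward and to apply H\"older's inequality.
The substantial simplification is (iii).
It makes the whole passage from the differential equation to the lognormal sensitivity estimate (Corollary~\ref{cor:lognormal}) elementary.

Several ingredients come from earlier work.
The pointwise form of our continuity assumption is modeled on Haj\l asz \cite{Hajlasz}.
Charrier \cite{Charrier} obtained moment bounds for lognormal coefficients from the theorems of Kolmogorov and Fernique.
Dyadic chaining goes back to Kolmogorov, and estimates of the type of Lemma~\ref{lem:series} are known for sub-Gaussian fields; see Buldygin and Kozachenko \cite{BK} and Hopkalo and Sakhno \cite[Theorem~2.1]{HS}.
The closest proofs we know combine chaining either with H\"older's inequality for infinitely many factors (Ostrovsky and Sirota \cite[Section~8]{OS}) or with tail bounds on each level (Peyre \cite[Appendix~C]{Peyre}).
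We take the geometric weights from these arguments.
The idea of controlling all increments by one integrable random variable is due to Garsia, Rodemich and Rumsey \cite{GRR}.
Our contribution is to choose this variable so that a constant multiple of it dominates $\exp(\lambda\sup|g|)$ on every path.
Linearity of expectation then finishes the proof.

\paragraph{Outline of the paper}
Section~\ref{sec:setting} states the continuity assumption and checks it for the diffusion equation.
Section~\ref{sec:sens} contains the main theorem and its lognormal application, and Section~\ref{sec:risk} records a consequence for risk functionals.
A summary follows in Section~\ref{sec:summary}.
The moment bound is proved in Appendix~\ref{app:moment}.

\section{Forward Maps and Their Dependence on Data}\label{sec:setting}

Let $\map\colon\X\to\U$ be a map between metric spaces $(\X,d_\X)$ and $(\U,d_\U)$, and let $\beta\in(0,1]$.
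We call $\map$ \emph{globally H\"older} if $d_\U(\map(x),\map(y))\le C_\map\,d_\X(x,y)^\beta$ for a constant $C_\map<\infty$ and all $x,y$.
Following \cite{EPS}, we call $\map$ \emph{locally H\"older} if there are $x_0\in\X$ and a nondecreasing function $C_\map\colon[0,\infty)\to[0,\infty)$ such that, for all $R>0$,
\[
 d_\U(\map(x),\map(y))\le C_\map(R)\,d_\X(x,y)^\beta
 \qquad\text{whenever } d_\X(x,x_0)\vee d_\X(y,x_0)\le R.
\]
Here $\vee$ denotes the maximum.
One assumption covers both notions.

\begin{assumption}\label{ass:L}
The map $\map$ is continuous, and there is a Borel function $L\colon\X\to[0,\infty)$ with
\[
 d_\U(\map(x),\map(y))\le\big(L(x)\vee L(y)\big)\,d_\X(x,y)^\beta
 \qquad\text{for all } x,y\in\X.
\]
\end{assumption}

In the global case take $L\equiv C_\map$.
In the local case take $L(x)=C_\map(d_\X(x,x_0))$ and, for $x\ne y$, use the radius $R=d_\X(x,x_0)\vee d_\X(y,x_0)$.

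\paragraph{The elliptic problem}
Let $D\subset\mathbb R^d$ be a bounded domain with Poincar\'e constant $c_P$.
Equip $\U=H_0^1(D)$ with the norm $\|u\|_{H_0^1}=\|\nabla u\|_{L^2}$.
Let $\X=L^\infty_+(D)\times L^2(D)$, where $L^\infty_+(D)$ consists of the positive functions $a$ with $\log a\in L^\infty(D)$.
By the Lax--Milgram lemma there is a unique $u=\map(a,f)\in\U$ with
\begin{equation}\label{eq:BVP}\tag{BVP}
 (a\nabla u,\nabla v)_{L^2}=(f,v)_{L^2}\qquad\text{for all } v\in H_0^1(D).
\end{equation}
We allow $d_\X$ to be either of the topologically equivalent metrics
\begin{equation}\label{eq:metrics}
 \|a_1-a_2\|_{L^\infty}+\|f_1-f_2\|_{L^2}
 \qquad\text{and}\qquad
 \|\log a_1-\log a_2\|_{L^\infty}+\|f_1-f_2\|_{L^2}.
\end{equation}
The usual energy estimate (cf.\ \cite[Proposition~2.3]{EPS}) then takes the following form.

\begin{proposition}[Pointwise Lipschitz bound for \eqref{eq:BVP}]\label{prop:BVP}
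For both metrics, the solution map satisfies Assumption~\ref{ass:L} with $\beta=1$ and
\[
 L(a,f)=c_P\,(1+\|f\|_{L^2})\exp(3\|\log a\|_{L^\infty}).
\]
\end{proposition}

\begin{proof}
Put $u_i=\map(a_i,f_i)$ and $b_i=\|\log a_i\|_{L^\infty}$, and number the data so that $b_2\le b_1$.
Then $\e^{-b_1}\le a_1,a_2\le\e^{b_1}$, and testing \eqref{eq:BVP} with $u_1$ gives $\|u_1\|_{H_0^1}\le c_P\e^{b_1}\|f_1\|_{L^2}$.
Insert $v=u_2-u_1$ in
\[
 (a_2\nabla(u_2-u_1),\nabla v)_{L^2}=(f_2-f_1,v)_{L^2}+((a_1-a_2)\nabla u_1,\nabla v)_{L^2}
\]
to obtain
\[
 \|u_2-u_1\|_{H_0^1}\le c_P\e^{b_1}\|f_1-f_2\|_{L^2}+c_P\e^{2b_1}\|f_1\|_{L^2}\|a_1-a_2\|_{L^\infty}.
\]
Since $\|a_1-a_2\|_{L^\infty}\le\e^{b_1}\|\log a_1-\log a_2\|_{L^\infty}$, the right side is at most $L(a_1,f_1)$ times either distance in \eqref{eq:metrics}.
As $L$ is continuous, so is $\map$.
\end{proof}

\section{Sensitivity of Pushforward Measures}\label{sec:sens}

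Let $\PP$ and $\QQ$ be probability measures on $\X$.
We compare the output laws $\map_*\PP=\PP\circ\map^{-1}$ and $\map_*\QQ=\QQ\circ\map^{-1}$.

\subsection{Sensitivity in Total Variation}

Put $\TV(\PP,\QQ)=\sup_A|\PP(A)-\QQ(A)|$, with $A$ ranging over the measurable sets.

\begin{proposition}\label{prop:TV}
Every measurable map $\map$ satisfies $\TV(\map_*\PP,\map_*\QQ)\le\TV(\PP,\QQ)$.
For product measures $\PP=\PP_1\otimes\PP_2$ and $\QQ=\QQ_1\otimes\QQ_2$,
\[
 \max_{i=1,2}\TV(\PP_i,\QQ_i)\le\TV(\PP,\QQ)\le\TV(\PP_1,\QQ_1)+\TV(\PP_2,\QQ_2).
\]
\end{proposition}

\begin{proof}
Restricting the supremum to sets $A=\map^{-1}(B)$ gives the first claim.
Applied to the coordinate projections, this claim gives the lower bound.
The upper bound follows from Fubini's theorem, since a measurable set $A$ with sections $A^{x_2}$ and $A_{x_1}$ satisfies
\[
 \PP(A)-\QQ(A)=\int(\PP_1-\QQ_1)(A^{x_2})\,\PP_2(\dd x_2)+\int(\PP_2-\QQ_2)(A_{x_1})\,\QQ_1(\dd x_1).\qedhere
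\]
\end{proof}

\subsection{Wasserstein Sensitivity for Globally and Locally H\"older Maps}

For $r>0$ let $\mathcal P_r(\X)$ be the set of Borel probability measures under which $d_\X(\cdot,x_0)^r$ is integrable for one, and hence every, $x_0\in\X$.
Let $\Pi(\PP,\QQ)$ be the set of \emph{couplings}, the Borel probability measures on $\X\times\X$ with marginals $\PP$ and $\QQ$.
The Wasserstein distance of order $r$ is
\[
 d_r(\PP,\QQ)=\inf_{\pi\in\Pi(\PP,\QQ)}\|d_\X\|_{L^r(\pi)},
 \qquad
 \|h\|_{L^r(\pi)}=\Big(\int|h|^r\,\dd\pi\Big)^{1/r}.
\]
We use this notation also for $r<1$.
By Jensen's inequality, $d_r$ is nondecreasing in $r$.

\begin{theorem}[H\"older continuity of the pushforward]\label{thm:main}
Let $\map$ satisfy Assumption~\ref{ass:L}, let $1\le p<q\le\infty$, and define $r$ by $1/p=1/q+1/r$.
Suppose that $\PP,\QQ\in\mathcal P_{\beta r}(\X)$ and $\|L\|_{L^q(\PP)}\vee\|L\|_{L^q(\QQ)}\le M<\infty$.
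Then $\map_*\PP,\map_*\QQ\in\mathcal P_p(\U)$ and
\begin{equation}\label{eq:main}
 d_p(\map_*\PP,\map_*\QQ)\le2^{1/q}M\,d_{\beta r}(\PP,\QQ)^\beta.
\end{equation}
In particular, the following hold.
\begin{enumerate}
\item
If $\map$ is globally H\"older and $\PP,\QQ\in\mathcal P_p(\X)$, then
\[
 d_p(\map_*\PP,\map_*\QQ)\le C_\map\,d_{\beta p}(\PP,\QQ)^\beta\le C_\map\,d_p(\PP,\QQ)^\beta.
\]
\item
If $\map$ is locally H\"older, $\PP,\QQ\in\mathcal P_{2\beta p}(\X)$, and $C_\map(d_\X(\cdot,x_0))^{2p}$ has integral at most $C<\infty$ under both $\PP$ and $\QQ$, then
\[
 d_p(\map_*\PP,\map_*\QQ)\le(2C)^{1/(2p)}\,d_{2\beta p}(\PP,\QQ)^\beta.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
If $(x,y)$ has law $\pi\in\Pi(\PP,\QQ)$, then the law of $(\map(x),\map(y))$ couples $\map_*\PP$ and $\map_*\QQ$.
With all norms taken under $\pi$, we therefore have
\begin{equation}\label{eq:chain}
 d_p(\map_*\PP,\map_*\QQ)
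 \le\|d_\U(\map(x),\map(y))\|_p
 \le\|L(x)\vee L(y)\|_q\,\|d_\X^\beta\|_r
 \le2^{1/q}M\,\|d_\X\|_{\beta r}^\beta.
\end{equation}
The second step is Assumption~\ref{ass:L} with H\"older's inequality.
The third is clear for $q=\infty$ and otherwise follows from $(L(x)\vee L(y))^q\le L(x)^q+L(y)^q$.
The infimum over $\pi$ gives \eqref{eq:main}.
With $y\equiv x_0$ and $M\vee L(x_0)$ in place of $M$, the same chain shows that $\map_*\PP\in\mathcal P_p(\U)$, and likewise for $\QQ$.
Statements (i) and (ii) are the cases $q=\infty$ and $q=2p$.
\end{proof}

Statement (i) is \cite[Theorem~3.2]{EPS}.
Statement (ii) implies \cite[Theorem~3.5]{EPS}, because $2^{1/(2p)}<2$.
The possibility of other exponents $q$ is noted in \cite[Remark~3.6]{EPS}.

\begin{example}[Optimality of the constant]
Let $\map$ be the identity on $\{-1,0,1\}\subset\mathbb R$.
It is locally H\"older with $\beta=1$, $x_0=0$ and $C_\map$ the indicator function of $[1,\infty)$.
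Let $\PP$ be uniform on $\{-1,0\}$ and $\QQ$ uniform on $\{0,1\}$, so that (ii) applies with $C=1/2$.
For $r\ge1$, translation gives $d_r(\PP,\QQ)\le1$, and comparing means gives $d_r(\PP,\QQ)\ge1$.
Thus both sides of (ii) equal $1$, and the factor $2^{1/(2p)}$ cannot be lowered for any $p$.
\end{example}

\subsection{Application to Lognormal Diffusion}

Write $\mathcal N(m,c)$ for the law of a Gaussian field on $D$ with continuous paths, mean $m$ and covariance $c$, and put $\|g\|_\infty=\sup_D|g|$.
The Mat\'ern covariance with variance $\sigma^2$, correlation length $\rho$ and smoothness $k+\frac12$, $k\in\mathbb N_0$, is
\begin{equation}\label{eq:Matern}
 c_{\sigma^2,\rho,k+\frac12}(x,y)=\sigma^2\e^{-z}\,\frac{k!}{(2k)!}\sum_{i=0}^k\frac{(k+i)!}{i!\,(k-i)!}(2z)^{k-i},
 \qquad z=\frac{\sqrt{2k+1}}{\rho}\,|x-y|.
\end{equation}
Fix $r_m,\sigma_{\max},\rho_{\min}\in(0,\infty)$ and $k_{\max}\in\mathbb N_0$, and let
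\[
 \mathcal G=\big\{\mathcal N(m,c_{\sigma^2,\rho,k+\frac12})\colon
 m\in C(D),\ \|m\|_\infty\le r_m,\ 0\le\sigma\le\sigma_{\max},\ \rho\ge\rho_{\min},\ k\le k_{\max}\big\}.
\]
Fix also a half-open cube containing $D$, and denote its diameter by $\delta$.

\begin{theorem}[Explicit uniform moment bound]\label{thm:moment}
Put $\kappa=\sqrt{2k_{\max}+1}/\rho_{\min}$ and $s^2=\sigma_{\max}^2(1\vee4\kappa\delta)$.
For every $\lambda>0$ and every field $g$ with law in $\mathcal G$,
\[
 \E\exp(\lambda\|g\|_\infty)\le K(\lambda):=4\cdot8^{d+1}\exp(\lambda r_m+6\lambda^2s^2).
\]
\end{theorem}

The proof is in Appendix~\ref{app:moment}.
Taking $\lambda=6p$ gives \cite[Theorem~3.9]{EPS} and leads to an explicit form of \cite[Corollary~3.10]{EPS}.

\begin{corollary}[Sensitivity for lognormal coefficients]\label{cor:lognormal}
Let $\map$ be the solution map of \eqref{eq:BVP} and let $p\ge1$.
Suppose that, under each of $\PP$ and $\QQ$, the data $a$ and $f$ are independent, the law of $\log a$ lies in $\mathcal G$, and $\E\|f\|_{L^2}^{2p}\le r_f<\infty$.
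Then, for either metric in \eqref{eq:metrics},
\[
 d_p(\map_*\PP,\map_*\QQ)\le c_P\big(1+r_f^{1/(2p)}\big)\big(2K(6p)\big)^{1/(2p)}\,d_{2p}(\PP,\QQ).
\]
\end{corollary}

\begin{proof}
Take $L$ from Proposition~\ref{prop:BVP}.
By independence and Theorem~\ref{thm:moment}, its $L^{2p}$ norm under both measures is at most $c_P(1+r_f^{1/(2p)})K(6p)^{1/(2p)}$.
The distance from $(a,f)$ to $(1,0)$ is at most $L(a,f)/c_P$, so $\PP,\QQ\in\mathcal P_{2p}(\X)$.
Now apply Theorem~\ref{thm:main} with $q=2p$.
\end{proof}

\section{Sensitivity of Risk Functionals}\label{sec:risk}

The chain \eqref{eq:chain} holds for each coupling, so it also controls risk functionals.
As in \cite[Section~4.2]{EPS}, fix $\pi\in\Pi(\PP,\QQ)$ and a nonempty set $\mathcal A_\pi$ of probability densities with respect to $\pi$.
For $X\colon\X\to\mathbb R$ put
\[
 \mathcal R_\PP(X)=\sup_{Z\in\mathcal A_\pi}\E_\pi[Z(x,y)X(x)],
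 \qquad
 \mathcal R_\QQ(X)=\sup_{Z\in\mathcal A_\pi}\E_\pi[Z(x,y)X(y)].
\]

\begin{corollary}[Risk under a change of input law]
Suppose that the hypotheses of Theorem~\ref{thm:main} hold with $X$ in place of $\map$, and that $B=\sup_{Z\in\mathcal A_\pi}\|Z\|_{L^{p'}(\pi)}$ is finite, where $1/p+1/p'=1$.
Then
\[
 |\mathcal R_\PP(X)-\mathcal R_\QQ(X)|\le2^{1/q}MB\,\|d_\X\|_{L^{\beta r}(\pi)}^\beta.
\]
\end{corollary}

\begin{proof}
Both suprema are finite, since $X\in L^p(\PP)\cap L^p(\QQ)$ by Theorem~\ref{thm:main}.
They differ by at most $\sup_Z\E_\pi[Z\,|X(x)-X(y)|]\le B\|X(x)-X(y)\|_{L^p(\pi)}$, and \eqref{eq:chain} bounds the last norm.
\end{proof}

For globally H\"older $X$, take $q=\infty$, replace $p$ by $p/\beta$, and let $\pi$ be optimal for $d_p(\PP,\QQ)$.
This gives the Wasserstein estimate in \cite[Theorem~4.13]{EPS}.

\section{Summary}\label{sec:summary}

The Wasserstein sensitivity theorems of \cite{EPS} follow from the single chain \eqref{eq:chain}, in which bounding a maximum by a sum gives the best constant.
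The same step, applied below to the dyadic increments of a Gaussian field, gives the uniform moment bound.
The sensitivity of lognormal diffusion to its input law can therefore be proved without concentration or entropy inequalities.

\appendix

\section{Proof of Theorem~\ref{thm:moment}}\label{app:moment}

In this appendix, $D$ may be any nonempty subset of a half-open cube of diameter $\delta$ in $\mathbb R^d$.
For a centered normal variable $\xi$ with standard deviation at most $\tau$ we have
\begin{equation}\label{eq:mgf}
 \E\e^{|\xi|}\le\E\e^{\xi}+\E\e^{-\xi}\le2\e^{\tau^2/2}.
\end{equation}

\begin{lemma}\label{lem:series}
Let $g$ be a centered Gaussian field on $D$ with continuous paths.
Suppose that, for some $s,\alpha>0$ and all $x,y\in D$,
\[
 \var g(x)\le s^2,
 \qquad
 \var\big(g(x)-g(y)\big)\le s^2\Big(\frac{|x-y|}{2\delta}\Big)^{2\alpha}.
\]
Then, with $\theta=2^{-\alpha}$, for every $\lambda>0$,
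\[
 \E\exp(\lambda\|g\|_\infty)\le4\cdot2^{(d+1)\theta/(1-\theta)}\exp\Big(\frac{\lambda^2s^2}{2(1-\theta)^2}\Big).
\]
\end{lemma}

\begin{proof}
For each level $n\ge0$, split the cube into $2^{dn}$ congruent half-open cubes, and mark a point of $D$ in each one that meets $D$.
For $x\in D$ let $x_n$ be the point marked in the cube of level $n$ containing $x$.
Since $x_n\to x$,
\[
 g(x)=\sum_{n\ge0}\Delta_n(x),
 \qquad\text{where }\Delta_0(x)=g(x_0),\quad\Delta_n(x)=g(x_n)-g(x_{n-1}).
\]
The cube of level $n$ determines both $x_n$ and $x_{n-1}$, and $|x_n-x_{n-1}|\le2\delta\,2^{-n}$ for $n\ge1$.
Hence $F_n=\{\Delta_n(x)\colon x\in D\}$ consists of at most $2^{dn}$ centered normal variables, each with standard deviation at most $s\theta^n$.

The weights $w_n=(1-\theta)\theta^n$ satisfy $\sum_nw_n=1$ and $\sum_nnw_n=\theta/(1-\theta)$.
Define
\[
 W=\sum_{n\ge0}2^{-(d+1)n}\sum_{\Delta\in F_n}\exp(\lambda|\Delta|/w_n).
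\]
By \eqref{eq:mgf} with $\tau=\lambda s/(1-\theta)$,
\[
 \E W\le\sum_{n\ge0}2^{-n}\cdot2\e^{\tau^2/2}=4\e^{\tau^2/2}.
\]
No term of the series exceeds $W$.
Thus, for all $n$ and $x$,
\[
 \lambda|\Delta_n(x)|\le w_n\big(\log W+(d+1)n\log2\big).
\]
Summing over $n$ gives $\exp(\lambda\|g\|_\infty)\le2^{(d+1)\theta/(1-\theta)}\,W$.
Take expectations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moment}]
Let $g$ have law $\mathcal N(m,c)\in\mathcal G$.
As in \cite[Appendix~A]{EPS}, keep only the term $i=k$ in \eqref{eq:Matern}.
This gives $c(x,y)\ge\sigma^2\e^{-z}\ge\sigma^2(1-\kappa|x-y|)$, and hence
\[
 \var\big(g(x)-g(y)\big)=2\big(\sigma^2-c(x,y)\big)\le2\sigma_{\max}^2\kappa\,|x-y|\le s^2\,\frac{|x-y|}{2\delta}.
\]
Also $\var g(x)=\sigma^2\le s^2$, so Lemma~\ref{lem:series} applies to $g-m$ with $\alpha=1/2$.
For this value,
\[
 \frac{\theta}{1-\theta}=1+\sqrt2<3
 \qquad\text{and}\qquad
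 \frac1{2(1-\theta)^2}=3+2\sqrt2<6.
\]
The claim follows from $\|g\|_\infty\le r_m+\|g-m\|_\infty$.
\end{proof}

\begin{remark}[Arbitrary smoothness]\label{rem:nu}
With a different $K(\lambda)$, Theorem~\ref{thm:moment} and Corollary~\ref{cor:lognormal} hold uniformly over all real smoothness parameters $\nu\ge\nu_{\min}>0$.
To see this, put $z=\sqrt{2\nu}\,|x-y|/\rho$ and let $T$ have the density $t^{\nu-1}\e^{-t}/\Gamma(\nu)$ on $(0,\infty)$.
For $z>0$ the modified Bessel function satisfies
\[
 K_\nu(z)=\tfrac12(z/2)^{-\nu}\int_0^\infty t^{\nu-1}\e^{-t-z^2/(4t)}\,\dd t
\]
by \cite[(10.27.3), (10.32.10)]{NIST}.
The general Mat\'ern covariance is therefore
\[
 c_{\sigma^2,\rho,\nu}(x,y)=\sigma^2\,\frac{2^{1-\nu}}{\Gamma(\nu)}\,z^\nu K_\nu(z)=\sigma^2\,\E\e^{-z^2/(4T)}.
\]
Let $\alpha=\min(1,\nu_{\min}/2)$.
The recursion of the Gamma function and Jensen's inequality give
\[
 \E T^{-\alpha}=\frac{\E T^{1-\alpha}}{\nu-\alpha}\le\frac{\nu^{1-\alpha}}{\nu-\alpha}\le2\nu^{-\alpha}.
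\]
Since $1-\e^{-u}\le u^\alpha$ for $u\ge0$, it follows that $\var(g(x)-g(y))\le4\sigma_{\max}^2(|x-y|/\rho_{\min})^{2\alpha}$.
Thus Lemma~\ref{lem:series} applies to $g-m$ with $s=2\sigma_{\max}\big(1\vee(2\delta/\rho_{\min})^\alpha\big)$.
\end{remark}

\end{document}
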